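\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumerate,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\II}{\mathbb I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\SCu}{\mathtt{SC^*_{un}}}
\newcommand{\PS}{\cP(\SCu^{\mathrm{op}})}
\newcommand{\dset}{\mathtt{dSet}}
\newcommand{\sset}{\mathtt{sSet}}
\newcommand{\Op}{\mathtt{Op}_\infty}
\newcommand{\uNS}{\mathtt N\mathcal S}
\newcommand{\draw}{\mathtt{dr}}
\newcommand{\den}{\mathtt{dd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
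\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title{$C^*$-algebraic drawings as a model for $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahanta proposed to draw a dendroidal set as a presheaf on $C^*$-algebras by means of a Quillen adjunction. We attach to each tree a $C^*$-algebra of dimension drop type and prove that the resulting drawing functor is a Quillen equivalence. Thus presheaves on separable unital $C^*$-algebras model $\infty$-operads. For a second model structure the derived drawing remains fully faithful, while the $C^*$-algebras that have a character keep their usual homotopy theory. We also realize $\infty$-operads and noncommutative spaces as reflective subcategories of one $\infty$-category. New algebras are needed: for every model structure that makes the original drawing left Quillen, its derived functor depends only on the set of connected components.
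\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dendroidal sets, due to Moerdijk--Weiss \cite{MW1,MW2}, are the presheaves on a category $\Omega$ of trees. Their category $\dset$ carries the operadic model structure of Cisinski--Moerdijk \cite{CM1}, which presents the $\infty$-category $\Op$ of $\infty$-operads.

Write $\SCu$ for the category of nonzero separable unital $C^*$-algebras and $\PS$ for the category of presheaves on its opposite. Mahanta \cite{Mah} defined a functor $D:\Omega\to\SCu^\op$ by generators and relations, and called its left Kan extension $D_!:\dset\to\PS$ the \emph{$C^*$-algebraic drawing}. His main theorem \cite[Theorem 4.3]{Mah} states that $D_!$ is left Quillen for some combinatorial model structure on $\PS$. It leaves open how much of an $\infty$-operad survives in its drawing. Our results are the following.

\begin{enumerate}
\item We construct a \emph{dimension drop dendrices} functor $\DD:\Omega\to\SCu^\op$ and a combinatorial model structure on $\PS$ for which
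\[ \draw=\DD_!:\dset\rightleftarrows\PS:\DD^*=\den \]
is a \emph{Quillen equivalence}. All $C^*$-homotopy equivalences are weak equivalences (Theorem \ref{main}).
\item We construct a second combinatorial model structure for which $\draw$ is left Quillen with fully faithful derived functor. In it the mapping space from $B$ to $A$ is the usual space of $*$-homomorphisms $A\to B$ whenever $B$ has a character (Theorem \ref{bridge}).
\item We compute the derived functor of the original drawing $D_!$ for every model structure that makes it left Quillen. It sends $X$ to a coproduct of points indexed by $\pi_0X$ (Theorem \ref{old}). So neither (1) nor (2) can hold for $D$.
\end{enumerate}

The aim of \cite{Mah} was a bridge between $\Op$ and the $\infty$-category $\uNS$ of noncommutative spaces, and a zigzag of four adjunctions was proposed for this purpose. We obtain two fully faithful right adjoints
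\begin{equation}\label{corr}
\Op\hookrightarrow\cP_\infty(\cC_\infty)\hookleftarrow\uNS ,
\end{equation}
where the middle term consists of the homotopy invariant presheaves of spaces on separable unital $C^*$-algebras (Theorem \ref{reflective}). The right hand arrow is already in \cite{Mah}, and the left hand arrow is new.

\subsection{The method and earlier work}
Each edge of a tree $T$ gives a $3$-dimensional irreducible representation of $\DD(T)$. Each operation of $T$ gives a path that deforms a weighted sum of these into a multiple of another irreducible representation. The tree can then be recovered from divisibility relations among homotopy classes of representations.

The algebras $\DD(T)$ are one-dimensional noncommutative CW complexes in the sense of \cite{ELP}, akin to the dimension drop algebras of \cite{JS}. Encoding a relation by gluing in one copy of a fixed object for each related tuple is the arrow construction from the theory of full embeddings \cite{PT}. Using divisibility by distinct primes to force rigidity is familiar from torsion-free abelian groups \cite{Fuchs}. The formal passage from our computations to a Quillen equivalence follows Drummond-Cole--Hackney \cite{DH}; see also \cite[Proposition 4.5]{Doh}. Other model categories built from $C^*$-algebras appear in \cite{Ost,BJM}; they do not concern operads. We know of no work after \cite{Mah} that strengthens or corrects its main theorem.

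\begin{Rem}
The proof of \cite[Theorem 4.3]{Mah} uses a model structure whose cofibrations are the monomorphisms, and it relies on the assertion that $D_!$ sends normal monomorphisms to monomorphisms \cite[Proposition 6.6]{Mah}. This assertion is false, for $D$ and for every other functor $\Omega\to\SCu^\op$ (Proposition \ref{nogo}). The existence statement of the theorem remains true with another model structure (Remark \ref{pizero}).
\end{Rem}

\smallskip\noindent
{\bf Notations and conventions:} All $*$-homomorphisms and representations are unital, and $\Hom(A,B)$ carries the point-norm topology. Categories of separable algebras are replaced by small equivalent ones. We write $h_A=\Hom(A,-)\in\PS$, so that $*=h_\CC$ is the terminal presheaf. A character is a $*$-homomorphism to $\CC$. Numbers in references to \cite{Mah} are those of the arXiv version.

\section{Dendroidal sets}

We recall what we need from \cite{MW1,MW2,CM1}; a textbook account is \cite{HM}. Trees are finite, rooted and non-planar, and vertices without inputs are allowed. We write $\eta$ for the tree with one edge and no vertex, $C_n$ for the corolla with $n$ leaves, and $L_n$ for the linear tree with $n$ vertices. The presheaf represented by $T$ is $\Omega[T]$, and we abbreviate $\Omega[\eta]$ to $\eta$.

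\subsection{Operations and faces}
Let $E(T)$ be the set of edges of $T$. An \emph{operation} of $T$ is a pair $w=(I;o)$ formed by the set of leaves and the root of a subtree. Its arity is $n(w)=|I|$. The operations $(\{e\};e)$ are called \emph{trivial}. The others satisfy $o\notin I$ and correspond bijectively to the nonempty connected sets of vertices. We denote the set of nontrivial operations by $W(T)$.

A morphism $\alpha:S\to T$ in $\Omega$ is a map $E(S)\to E(T)$ such that, for every operation $w=(I;o)$ of $S$, the map $\alpha$ is injective on $I$ and $\alpha w=(\alpha I;\alpha o)$ is an operation of $T$.

A \emph{face} of $T$ is a subobject $F\subset T$ in $\Omega$. It is either a single edge or is given by a partition of a nonempty connected set of vertices into connected \emph{blocks}. In the second case $E(F)$ consists of the inputs and outputs of the blocks, and $W(F)\subset W(T)$ consists of the connected unions of blocks.

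\begin{lem}\label{intersect}
Let $F,F'$ be faces of $T$. There are faces $G_1,\dots,G_m$ ($m\geq0$), contained in both, such that
\[ E(F)\cap E(F')=\coprod_j E(G_j),\qquad W(F)\cap W(F')=\coprod_j W(G_j). \]
\end{lem}

\begin{proof}
Consider the sets of vertices of $T$ that are both unions of blocks of $F$ and unions of blocks of $F'$. This family is closed under unions, intersections and differences. Since blocks are connected, it is also closed under passage to connected components. Its minimal nonempty members, which we call atoms, are therefore disjoint and connected, and $W(F)\cap W(F')$ consists of the connected unions of atoms.

Each component of the union of all atoms is partitioned into atoms, and so defines a face contained in $F$ and $F'$. Two of these faces share no edge, because a shared edge would join the two components. Finally we add the remaining edges of $E(F)\cap E(F')$ as one-edge faces.
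\end{proof}

\subsection{Model structures on $\dset$}
The boundary $\partial\Omega[T]$ is the union of the proper faces of $T$. It is empty for $T=\eta$, and it is the disjoint union of the edges for a corolla. The \emph{normal monomorphisms} are generated by the boundary inclusions under pushouts, transfinite compositions and retracts. An object $X$ is \emph{normal} if $\emptyset\to X$ is a normal monomorphism. Representables are normal, any object that maps to a normal object is normal, and any monomorphism with normal codomain is normal. A \emph{trivial fibration} of dendroidal sets is a map with the right lifting property against the boundary inclusions.

We call a model structure on $\dset$ \emph{normal} if it is combinatorial and its cofibrations are the normal monomorphisms. The operadic model structure \cite{CM1} and the stable model structure \cite{BN} are examples. Trivial fibrations are weak equivalences in every normal model structure.

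Fix a normal object $\cE$ whose map to the terminal object is a trivial fibration. The functor $\cE\times(-)$ preserves colimits and turns monomorphisms into normal monomorphisms, and each projection $\cE\times X\to X$ is a trivial fibration.

\begin{lem}\label{skeletal}
Let $\Phi,\Psi$ be colimit preserving functors from $\dset$ to a model category that send normal monomorphisms to cofibrations. If a natural transformation $\Phi\to\Psi$ is a weak equivalence on representables, then it is a weak equivalence on all normal objects.
\end{lem}

\begin{proof}
This is the usual skeletal induction. A normal $X$ is the colimit of its skeleta, and $\mathrm{sk}_nX$ arises from $\mathrm{sk}_{n-1}X$ by attaching copies of $\Omega[T]$ along $\partial\Omega[T]$, where $T$ has $n$ vertices \cite[Section 4]{MW2}. These boundaries are normal and equal to their $(n-1)$-skeleta. Induction on $n$ and the cube lemma \cite[Lemma 5.2.6]{Hov} give the claim for all skeleta. It passes to $X$, since a sequential colimit of cofibrant objects along cofibrations is a homotopy colimit.
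\end{proof}

\section{$C^*$-algebras associated with trees: dimension drop dendrices}

Inside $M=M_3\otimes M_2\otimes M_2\otimes M_5\cong M_{60}$ consider the subalgebras
\begin{align*}
P&=M_3\otimes1\otimes1\otimes1, & Q_0&=1\otimes M_2\otimes M_2\otimes1,\\
Q_1&=M_3\otimes M_2\otimes1\otimes1, & Q_n&=1\otimes1\otimes1\otimes M_5\quad(n\geq2).
\end{align*}
Thus $P\subset Q_1$, and $Q_n\cong M_{k_n}$ with $k_0=4$, $k_1=6$ and $k_n=5$ for $n\geq2$. Let $p_0=2$, $p_1=3$, $p_2=5,\dots$ be the sequence of primes, and note that $p_n>2n$.

For an operation $w=(I;o)$ of arity $n$ put
\[ H_w=\CC^I\oplus\CC^{p_n-n},\qquad M_w=M\otimes\mathrm{End}(H_w)\cong M_{60p_n}. \]
Let $\pi_i$, for $i\in I$, be the coordinate projections of $\CC^I$, and let $\pi_\bullet$ be the projection onto the second summand. Define a $*$-homomorphism $b_w:P^{E(T)}\to M_w$ by
\[ b_w(x)=\sum_{i\in I}x_i\otimes\pi_i+x_o\otimes\pi_\bullet . \]

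\begin{defn}
The \emph{dimension drop dendrex} of a tree $T$ is the $C^*$-algebra
\[ \DD(T)=\Big\{(x,f)\in P^{E(T)}\times\!\!\prod_{w\in W(T)}\!\! C([0,1],M_w)\ \Big|\ f_w(0)=b_w(x),\ f_w(1)\in Q_{n(w)}\otimes1\Big\}. \]
\end{defn}

\begin{ex}
We have $\DD(\eta)=M_3$. The algebra $\DD(C_0)$ consists of the paths in $M_{120}$ that begin in a fixed unital copy of $M_3$ and end in a commuting unital copy of $M_4$.
\end{ex}

\begin{rem}\label{extend}
Suppose that $x$ and some of the $f_w$ are given and satisfy the boundary conditions. Setting $f_w(t)=(1-t)b_w(x)$ for the remaining $w$ gives an element of $\DD(T)$.
\end{rem}

\subsection{Functoriality}
For $(x,f)\in\DD(T)$ and a trivial operation $w=(\{e\};e)$, let $f_w$ be the constant path $x_e\otimes1$ in $M_w$. It satisfies both boundary conditions because $P\subset Q_1$. Given $\alpha:S\to T$ and an operation $w=(I;o)$ of $S$, the bijection $I\to\alpha I$ identifies $M_w$ with $M_{\alpha w}$. Using these identifications we set
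\[ \alpha^*(x,f)=\big((x_{\alpha e})_{e\in E(S)},\,(f_{\alpha w})_{w\in W(S)}\big). \]

\begin{prop}\label{functor}
These formulas define a functor $\DD:\Omega\to\SCu^\op$. For a face $F\subset T$ the restriction $\DD(T)\to\DD(F)$ is surjective.
\end{prop}

\begin{proof}
The identification $M_w\cong M_{\alpha w}$ preserves $Q_n\otimes1$ and carries $b_w((x_{\alpha e})_e)$ to $b_{\alpha w}(x)$. Hence $\alpha^*$ is a $*$-homomorphism $\DD(T)\to\DD(S)$. Morphisms send trivial operations to trivial ones, so the $w$-coordinate of $\alpha^*(x,f)$ is $f_{\alpha w}$ for trivial $w$ as well. This gives $(\beta\alpha)^*=\alpha^*\beta^*$. Restriction to a face forgets coordinates, and it is onto by Remark \ref{extend}.
\end{proof}

\subsection{Recovering a tree from representations}
For a unital $C^*$-algebra $A$ let $V_N(A)$ be the set of path components of $\Hom(A,M_N)$. Unitary groups are connected, so every $N$-dimensional representation has a well defined class in $V_N(A)$. Direct sum gives an associative and commutative addition $V_N(A)\times V_{N'}(A)\to V_{N+N'}(A)$.

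\begin{defn}
A tuple $(c_1,\dots,c_n;c_0)$ of elements of $V_3(A)$ is \emph{admissible} if
\begin{equation}\label{adm}
20\,\big(c_1+\dots+c_n+(p_n-n)c_0\big)=\frac{60p_n}{k_n}\,z\qquad\text{for some }z\in V_{k_n}(A).
\end{equation}
Let $\cR(A)(S)$ be the set of maps $E(S)\to V_3(A)$ that send every operation of $S$ to an admissible tuple.
\end{defn}

Precomposition makes $\cR(A)$ a dendroidal set. It is contravariant in $A$, and homotopic $*$-homomorphisms induce the same map. Every tuple $(c;c)$ is admissible, with $z=2c$.

The algebra $\DD(T)$ has the ideal $\bigoplus_wC_0((0,1),M_w)$, with quotient $P^{E(T)}\oplus\bigoplus_wQ_{n(w)}$. Up to unitary equivalence its irreducible representations are therefore
\begin{itemize}
\item $\ev_e:(x,f)\mapsto x_e$, of dimension $3$;
\item $\ev_w:(x,f)\mapsto f_w(1)\in Q_{n(w)}$, of dimension $k_{n(w)}$;
\item $\ev_{w,t}:(x,f)\mapsto f_w(t)$ for $0<t<1$, of dimension $60p_{n(w)}$.
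\end{itemize}
Here $e\in E(T)$ and $w\in W(T)$. In particular $\DD(T)$ has no character.

\begin{prop}\label{recover}
The map $e\mapsto[\ev_e]$ is a bijection $E(T)\to V_3(\DD(T))$. It induces an isomorphism $\Omega[T]\cong\cR(\DD(T))$, natural in $T$.
\end{prop}

\begin{proof}
Let $(\delta_e)$ be the standard basis of $\mathbb Q^{E(T)}$. For a tuple of edges $c=(c_1,\dots,c_n;c_0)$, possibly with repetitions, put
\[ m_c=\frac1{p_n}\big(\delta_{c_1}+\dots+\delta_{c_n}+(p_n-n)\delta_{c_0}\big). \]
In particular this defines $m_w$ for each operation $w$. For an edge $e$ let $a_e=(x,f)\in\DD(T)$ be given by $x=\delta_e\cdot1$ and
\[ f_w(t)=(1-t)\,b_w(x)+t\,m_w(e)\,1 . \]
The normalized trace of $f_w(t)$ equals $m_w(e)$ for all $t$. For a finite-dimensional representation $\rho$ put $\mu(\rho)=(\operatorname{Tr}\rho(a_e))_{e\in E(T)}$. Then $\mu$ is additive, and
\[ \mu(\ev_e)=3\delta_e,\qquad \mu(\ev_w)=k_{n(w)}m_w,\qquad \mu(\ev_{w,t})=60p_{n(w)}m_w . \]
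Thus $\mu$ takes its values in a lattice. It is also continuous, so it descends to each $V_N(\DD(T))$. Every $3$-dimensional representation is equivalent to some $\ev_e$, and $\mu$ separates these. This proves the first assertion.

We claim that a tuple of edges $c$ is admissible if and only if $c_1,\dots,c_n$ are distinct and $(\{c_1,\dots,c_n\};c_0)$ is an operation. Trivial operations are admissible. For $w\in W(T)$ the path $t\mapsto\ev_{w,t}$, $0\leq t\leq1$, gives \eqref{adm} with $z=[\ev_w]$.

Conversely, let $c$ satisfy \eqref{adm}. Applying $\mu$ gives $m_c=\mu(z)/k_n$. Since $k_n\in\{4,5,6\}$, the list of irreducible representations leaves two possibilities.

In the first, $n=1$ and $z=[\ev_e]+[\ev_{e'}]$. Then $\frac13(\delta_{c_1}+2\delta_{c_0})=\frac12(\delta_e+\delta_{e'})$. This forces $c_1=c_0$, so $c$ is a trivial operation.

In the second, $z=[\ev_w]$ for some $w=(I;o)\in W(T)$ with $k_{n(w)}=k_n$, and $m_c=m_w$. If $n\leq1$, then $n(w)=n$. If $n\geq2$, then $n(w)\geq2$, and for $i\in I$ the number $m_w(i)=1/p_{n(w)}$ lies in $\frac1{p_n}\mathbb Z$. So again $n(w)=n$. As $p_n>2n$, the only coordinate of $m_c$ exceeding $\frac12$ is at $c_0$, and the only such coordinate of $m_w$ is at $o$. Hence $c_0=o$ and $\sum_{j\geq1}\delta_{c_j}=\sum_{i\in I}\delta_i$. This proves the claim.

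By the claim, $\cR(\DD(T))(S)$ is the set of morphisms $S\to T$. Naturality follows from $\ev_e\circ\alpha^*=\ev_{\alpha e}$.
\end{proof}

\begin{lem}\label{support}
Let $F,F'$ be faces of $T$. If a $*$-homomorphism $\phi:\DD(T)\to\DD(S)$ factors through the restrictions to $\DD(F)$ and to $\DD(F')$, then it factors through the restriction to $\DD(G)$ for a face $G$ contained in both.
\end{lem}

\begin{proof}
Take $G_1,\dots,G_m$ as in Lemma \ref{intersect}. The restriction $r:\DD(T)\to\prod_j\DD(G_j)$ is onto by Remark \ref{extend}. Let $a\in\ker r$. Keep the coordinates of $a$ on $F$, set all other edge coordinates to zero, and complete to $a'\in\DD(T)$ by Remark \ref{extend}. Then $a'$ vanishes on $F'$ and $a-a'$ vanishes on $F$, so $\phi(a)=0$. Thus $\phi=\psi r$ for some $\psi$. Let $z_j\in\DD(S)$ be the image under $\psi$ of the unit of $\DD(G_j)$. These are projections with sum $1$.

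By Proposition \ref{recover}, $\cR(\phi)$ is a morphism $\alpha:S\to T$ that factors through $F$ and $F'$, and $\ev_e\circ\phi$ is unitarily equivalent to $\ev_{\alpha e}$. Each operation of $S$ is sent to an operation of some $G_j$. Since $S$ is connected, all $\alpha e$ lie in a single $G_{j_0}$. For $j\neq j_0$ the edge coordinates of $z_j$ therefore vanish. Its other coordinates are paths of projections starting at $0$, so $z_j=0$. Hence $\phi$ factors through $\DD(G_{j_0})$.
\end{proof}

\section{Draw-Dendraw equivalence and the Bridge}

Left Kan extension along $\DD$ gives the adjunction
\[ \draw:\dset\rightleftarrows\PS:\den,\qquad \draw\,\Omega[T]=h_{\DD(T)},\qquad(\den\,Y)(S)=Y(\DD(S)). \]
Following \cite{Mah}, we call these the \emph{draw} and \emph{dendraw} functors. Both preserve colimits, and $\den$ also preserves limits.

\begin{prop}\label{trivfib}
For every separable unital $C^*$-algebra $A$, the formula $\kappa_A(\phi)(e)=[\ev_e\circ\phi]$ defines a trivial fibration $\kappa_A:\den\,h_A\to\cR(A)$, natural in $A$.
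\end{prop}

\begin{proof}
A $*$-homomorphism $A\to\DD(S)$ consists of representations $\rho_e:A\to P$ for $e\in E(S)$ and one path in $\Hom(A,M_w)$ for each $w\in W(S)$. This path must run from $b_w\circ(\rho_e)_e$ to a representation $\zeta\otimes1$ with $\zeta:A\to Q_{n(w)}$. The classes of its endpoints are the two sides of \eqref{adm}, with $z=[\zeta]$. So, for given $\rho_e$, such a path exists if and only if $e\mapsto[\rho_e]$ sends $w$ to an admissible tuple. In particular $\kappa_A$ is well defined, and it is clearly natural in $S$ and $A$.

Consider a lifting problem against $\partial\Omega[S]\to\Omega[S]$. For $S=\eta$ we choose a representative of a class in $V_3(A)$. For a corolla the $\rho_e$ are given, and the one missing path exists by the previous paragraph.

Suppose that $S$ has at least two vertices. Then every edge is a proper face, and every $w\in W(S)$ spans a corolla that is a proper face. A map $\partial\Omega[S]\to\den\,h_A$ thus provides all the $\rho_e$ and all the paths, with the correct endpoints. They define a $*$-homomorphism $A\to\DD(S)$ with the prescribed restriction to each proper face. It has the required image under $\kappa_A$, because an element of $\cR(A)(S)$ is determined by its values on edges.
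\end{proof}

\begin{prop}\label{unit}
The functor $\den\circ\draw$ preserves normal monomorphisms. For normal $X$ the unit $X\to\den\,\draw\,X$ is a weak equivalence in every normal model structure.
\end{prop}

\begin{proof}
By Propositions \ref{recover} and \ref{trivfib}, the unit at $\Omega[T]$ is a section of the trivial fibration
\[ \den\,h_{\DD(T)}\longrightarrow\cR(\DD(T))\cong\Omega[T]. \]
So it is a weak equivalence, and $\den\,\draw\,\Omega[T]$ is normal. For the first assertion it now suffices to show that
\[ (\draw\,\partial\Omega[T])(\DD(S))\longrightarrow\Hom(\DD(T),\DD(S)) \]
is injective for all $S$ and $T$. Every element on the left is represented by a proper face $F$ and a $*$-homomorphism $\psi:\DD(F)\to\DD(S)$. Suppose that $(F,\psi)$ and $(F',\psi')$ have the same image $\phi$. By Lemma \ref{support}, $\phi$ is induced by some $\chi:\DD(G)\to\DD(S)$ with $G$ contained in $F$ and $F'$. Restrictions to faces are surjective, so $\psi$ and $\psi'$ are also induced by $\chi$. Hence both pairs represent the same element as $(G,\chi)$.

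The second assertion follows from Lemma \ref{skeletal}.
\end{proof}

\begin{thm}\label{main}
Equip $\dset$ with the operadic model structure, or with any other normal model structure. There is a combinatorial model structure on $\PS$ in which a map is a weak equivalence or a fibration if and only if its image under $\den$ is one. For this structure
\[ \draw:\dset\rightleftarrows\PS:\den \]
is a Quillen equivalence, and every $C^*$-homotopy equivalence induces a weak equivalence of representable presheaves.
\end{thm}

\begin{proof}
The model structure is the case $\cB=\emptyset$ of Theorem \ref{model} in the appendix, and $\den$ is right Quillen by construction. Let $X$ be normal. The adjoint of a map $g:\draw\,X\to Y$ is the composite of the unit with $\den\,g$. By Proposition \ref{unit} it is a weak equivalence if and only if $\den\,g$ is one, that is, if and only if $g$ is one. So the adjunction is a Quillen equivalence. The last assertion follows from Proposition \ref{trivfib}, since $\cR$ turns $C^*$-homotopy equivalences into isomorphisms.
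\end{proof}

\begin{rem}
A $*$-homomorphism $A\to A'$ induces a weak equivalence exactly when $\cR(A')\to\cR(A)$ is one. This forgets much of the topology: for instance, $\CC\to C(S^1)$ is inverted. The next two theorems keep that information.
\end{rem}

\subsection{The bridge to noncommutative spaces}
For the rest of this section $\dset$ carries the operadic model structure. The algebras with a character include all commutative algebras in $\SCu$, all unitizations of separable algebras, and the full $C^*$-algebras of countable groups.

\begin{thm}\label{bridge}
There is a combinatorial model structure on $\PS$ with the following properties.
\begin{enumerate}
\item The functor $\draw$ is left Quillen, and $\mathbf L\draw$ is a fully faithful functor of $\infty$-categories.
\item Every $C^*$-homotopy equivalence induces a weak equivalence.
\item For all $A,B\in\SCu$ such that $B$ has a character, the derived mapping space $\Map(h_B,h_A)$ is weakly equivalent to $\Hom(A,B)$.
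\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{model} to the set $\cB$ of all algebras with a character. It gives (2), and it makes $\den$ and the functors $\Sing_B$ defined there right Quillen functors that preserve all weak equivalences. So the derived unit at a normal $X$ agrees with $X\to\den\,\draw\,X$, and (1) follows from Proposition \ref{unit}. The left adjoint of $\Sing_B$ sends $\Delta^0$ to $h_B$. Hence $\Map(h_B,h_A)\simeq\Sing_Bh_A$, which is the singular complex of $\Hom(A,B)$.
\end{proof}

One can dispense with characters by embedding $\Op$ through a right adjoint. Let $\cC$ be the opposite of the category of all separable unital $C^*$-algebras, including $0$. Let $\cC_\infty$ be its $\infty$-categorical localization at the $C^*$-homotopy equivalences. Write $\cP_\infty$ for presheaves of spaces, so that $\cP_\infty(\cC_\infty)$ is the full subcategory of homotopy invariant objects of $\cP_\infty(\cC)$. It contains $\uNS\simeq\mathrm{Ind}(\cC_\infty)$ as a reflective subcategory \cite[Section 4.1]{Mah}. The next result completes diagram \eqref{corr}.

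\begin{thm}\label{reflective}
The functor
\[ \Op\to\cP_\infty(\cC_\infty),\qquad Y\mapsto\big(A\mapsto\Map_{\Op}(\cR(A),Y)\big), \]
is fully faithful and has a left adjoint.
\end{thm}

\begin{proof}
The inclusion of dendroidal sets into dendroidal spaces is a left Quillen equivalence to the complete Segal model structure \cite[Section 6]{CM2}. So there is a reflective localization $\ell:\cP_\infty(\Omega)\to\Op$ with $\ell X\simeq X$ naturally in the normal dendroidal set $X$. The map $\ell(\cE\times X)\to\ell X$ is an equivalence for representable $X$. Both sides preserve colimits, so it is an equivalence for all $X\in\cP_\infty(\Omega)$. It follows that $\ell X\simeq X$ naturally in every dendroidal set $X$.

In this proof $\DD_!\dashv\DD^*\dashv\DD_*$ denote the adjunctions between $\cP_\infty(\Omega)$ and $\cP_\infty(\cC)$. The functor $\ell$ inverts the unit $X\to\DD^*\DD_!X$ for representable $X$, by Proposition \ref{unit}, and hence for all $X$. For $Y\in\Op\subset\cP_\infty(\Omega)$ the map
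\[ \Map(X,\DD^*\DD_*Y)\simeq\Map(\DD^*\DD_!X,Y)\longrightarrow\Map(X,Y) \]
is therefore an equivalence. It is composition with the counit $\DD^*\DD_*Y\to Y$, so this counit is an equivalence. Thus $\DD_*$ is fully faithful on $\Op$, with left adjoint $\ell\DD^*$. Finally, Proposition \ref{trivfib} gives
\[ (\DD_*Y)(A)\simeq\Map(\DD^*h_A,Y)\simeq\Map_{\Op}(\cR(A),Y), \]
which is homotopy invariant in $A$.
\end{proof}

\subsection{Comparison with the original drawing}
Mahanta's algebra $D(T)$ is the universal unital $C^*$-algebra on positive elements $q_e$, $e\in E(T)$, with sum $1$, subject to $q_{e_1}\cdots q_{e_k}=0$ unless the $e_j$ lie on a common directed path. A morphism $\alpha$ acts by $\alpha^*q_e=\sum_{\alpha e'=e}q_{e'}$.

We use a small test tree $T_0$ with a unary vertex $(\{a\};e)$ and a binary vertex $(\{e,c\};r)$. Its proper faces are its four edges and the three corollas
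\[ (\{a\};e),\qquad F=(\{a,c\};r),\qquad F'=(\{e,c\};r). \]
These corollas meet only in edges. In particular $\Omega[F]\cap\Omega[F']$ is the disjoint union of the edges $c$ and $r$.

\begin{prop}\label{nogo}
Let $D':\Omega\to\SCu^\op$ be any functor. Then $D'_!$ does not send all normal monomorphisms to monomorphisms.
\end{prop}

\begin{proof}
Suppose that it does, and put $A=D'(\eta)$. The edges $c$ and $r$ give a $*$-homomorphism $\psi=(\epsilon_c,\epsilon_r):D'(F)\to A\oplus A$, and likewise $\psi':D'(F')\to A\oplus A$. These have the same image in $h_{D'(T_0)}(A\oplus A)$. As $\Omega[F]\cup\Omega[F']\to\Omega[T_0]$ is a normal monomorphism, they are already identified in
\[ D'_!(\Omega[F]\cup\Omega[F'])=h_{D'(F)}\sqcup_{h_A\sqcup h_A}h_{D'(F')} . \]
So $\psi$ comes from $h_A\sqcup h_A$, which means that it factors through $\epsilon_c$ or $\epsilon_r$. Then one of $\epsilon_c,\epsilon_r$ factors through the other, and $h_A\sqcup h_A\to h_{D'(F)}$ is not injective at $A$. This is a contradiction, since $\eta\sqcup\eta\to\Omega[F]$ is a normal monomorphism.
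\end{proof}

For a presheaf $X$ let $\pi_0X$ be its colimit in sets. Collapsing each $h_{D(T)}$ to a point gives a natural map $D_!X\to\coprod_{\pi_0X}*$.

\begin{thm}\label{old}
Equip $\PS$ with any model structure for which $D_!$ is left Quillen. Then $D_!X\to\coprod_{\pi_0X}*$ is a weak equivalence for every normal $X$. In particular $\mathbf LD_!$ inverts $\Omega[L_1]\to\eta$, so it is neither conservative nor fully faithful.
\end{thm}

\begin{proof}
Note that $D_!\eta=*$ and $D_!\Omega[L_1]\cong\II:=h_{C[0,1]}$. The algebra $D(C_n)$ is universal for $n$ pairwise orthogonal positive contractions, namely those attached to the leaves. It is commutative, and its spectrum consists of $n$ segments joining the root to the leaves.

\emph{Step 1: every trivial fibration $p:Y\to Z$ is bijective at $\CC$.} Surjectivity holds because $*$ is cofibrant. Let $y,y'\in Y(\CC)$ have the same image $z$. Since $*\sqcup*\to\II$ is a cofibration, there is a path $\gamma:\II\to Y$ from $y$ to $y'$ over the constant map at $z$.

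Let $\chi$ be the character of $D(T_0)$ with $\chi(q_c)=\chi(q_r)=\frac12$. It factors through both $D(F)$ and $D(F')$. Choose a continuous map from the spectrum of $D(F')$ to $[0,1]$ that is $0$ at the three points given by the edges and $1$ at $\chi$. It defines a map $\lambda:h_{D(F')}\to\II$. Define $D_!\partial\Omega[T_0]\to Y$ to be $\gamma\lambda$ on $F'$ and the constant map at $y$ on the other two corollas. This map lies over the constant map at $z$, so it extends along the cofibration $D_!\partial\Omega[T_0]\to h_{D(T_0)}$. The value of the extension at $\chi$ is $y$ when computed on $F$, and $y'$ when computed on $F'$. Hence $y=y'$.

By Step 1, every map of sets $K\to K'$ induces a cofibration $\coprod_K*\to\coprod_{K'}*$. In view of Lemma \ref{skeletal}, it remains to show that each $h_{D(T)}\to*$ is a weak equivalence.

\emph{Step 2: the tree $L_1$.} Let $J$ be the dendroidal nerve of the groupoid with two uniquely isomorphic objects. It is normal and $J\to\eta$ is a weak equivalence, so $D_!J\to*$ is a weak equivalence. A dendrex of $J$ is a linear tree $L_m$ with an arbitrary function $\beta:E(L_m)\to\{0,1\}$. Assign to it the positive contraction $\sum_{\beta(e)=1}q_e\in D(L_m)$. This defines a map $J\to D^*\II$. Its adjoint $D_!J\to\II$ restricts to an isomorphism on $D_!\Omega[L_1]$, where $\Omega[L_1]\subset J$ is a nonidentity arrow. So $\II$ is a retract of $D_!J$, and $\II\to*$ is a weak equivalence.

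\emph{Step 3: all trees.} The Segal core of $T$, the union of the corollas at its vertices, is built from one edge by attaching corollas along single edges. Its inclusion into $\Omega[T]$ is inner anodyne \cite[Proposition 2.4]{CM2}, hence a trivial cofibration. Therefore, if $h_{D(C)}\to*$ is a weak equivalence for the corolla $C$ at each vertex of $T$, then $*\to h_{D(T)}$ is a composite of trivial cofibrations. By Step 2 this settles the linear trees.

The algebra $D(L_n)$ is universal for $n+1$ positive elements with sum $1$, so it surjects onto $D(C_n)$. Finitely many pairwise orthogonal positive contractions lift along any surjection to elements of the same kind \cite[Lemma 10.1.12]{Lor}. So this surjection splits, and $h_{D(C_n)}$ is a retract of $h_{D(L_n)}$. This settles the corollas, and hence all trees.
\end{proof}

\section{Prospects: $\mathrm K$-theory}

The stable model structure on $\dset$ is a left Bousfield localization of the operadic one, and it is Quillen equivalent to connective spectra \cite{BN}. The resulting colimit preserving functor $\mathrm K$ from $\Op$ to spectra is the algebraic $\mathrm K$-theory of $\infty$-operads \cite{Nik}. In \cite[Section 1.1]{Mah} Mahanta asks for a colimit preserving functor from presheaves to a stable $\infty$-category that recovers a nonconnective version of $\mathrm K$ on drawings and $\mathrm{KK}$-theory on noncommutative spaces. We obtain the connective form of the first requirement.

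\begin{cor}
The category $\PS$ has a combinatorial model structure that is Quillen equivalent to connective spectra. Moreover, for the structure of Theorem \ref{main} induced from the operadic one, the functor $\mathrm H=\mathrm K\circ\mathbf R\den$ preserves colimits and satisfies $\mathrm H\circ\mathbf L\draw\simeq\mathrm K$.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{main} for the stable model structure. The second holds because $\mathbf R\den$ is an equivalence with inverse $\mathbf L\draw$.
\end{proof}

\begin{rem}
No such functor exists for $D_!$. By Step 1 in the proof of Theorem \ref{old}, the fold map $*\sqcup*\to*$ is a cofibration. So $*$ is the homotopy pushout of $*\leftarrow*\sqcup*\to*$. For any colimit preserving functor $\mathrm H$ to a stable $\infty$-category this gives $\Sigma\mathrm H(*)\simeq0$. By Theorem \ref{old}, $\mathrm H$ then vanishes on all derived drawings.
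\end{rem}

\begin{rem}
We do not obtain the requirement concerning $\mathrm{KK}$-theory. The functor $\mathrm K\circ\mathbf R\den$ vanishes on every algebra without finite-dimensional representations, such as the Cuntz algebra $\mathcal O_3$. We also leave open whether, for some other functor on trees, Theorem \ref{bridge} holds without the hypothesis that $B$ has a character.
\end{rem}

\section{Appendix: The model structures on $\PS$}

For $B\in\SCu$ and $Y\in\PS$ let $\Sing_BY$ be the simplicial set $[n]\mapsto Y(C(\Delta^n,B))$. The functor $\Sing_B$ preserves colimits. It has a left adjoint $K\mapsto K\otimes B$, with $\Delta^n\otimes B=h_{C(\Delta^n,B)}$. Observe that $\Sing_Bh_A$ is the singular complex of $\Hom(A,B)$. We give $\sset$ the Kan--Quillen model structure and use three standard results.

\begin{enumerate}[(a)]
\item Let $U$ be a right adjoint from a locally presentable category to a combinatorial model category. Suppose that $U$ sends to weak equivalences all relative cell complexes on the images of the generating trivial cofibrations under the left adjoint. Then $U$ creates the weak equivalences and fibrations of a combinatorial model structure \cite[Theorem 11.3.2]{Hir}.
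\item If a combinatorial model category has generating cofibrations with cofibrant domains, then it has generating trivial cofibrations with cofibrant domains \cite[Corollary 2.7]{Bar}.
\item A colimit preserving functor from $\sset$ to a model category that preserves cofibrations and sends each $\Delta^n\to\Delta^0$ to a weak equivalence preserves trivial cofibrations \cite[Proposition 3.6.8]{Hov}.
\end{enumerate}

\begin{thm}\label{model}
Fix a normal model structure on $\dset$ and a set $\cB\subset\SCu$ of algebras, each of which has a character. There is a combinatorial model structure on $\PS$ in which a map is a weak equivalence or a fibration if and only if its images under $\den$ and under all $\Sing_B$, $B\in\cB$, are. Every $C^*$-homotopy equivalence induces a weak equivalence.
\end{thm}

\begin{proof}
The last assertion follows from Proposition \ref{trivfib} and the description of $\Sing_Bh_A$. For existence we apply (a) to the functor
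\[ (\den,(\Sing_B)_B):\PS\to\dset\times\prod_{B\in\cB}\sset . \]
By (b) we may choose the generating trivial cofibrations $j$ of $\dset$ to be maps between normal objects. The cells to be considered are the maps $\draw\,j$ and $\Lambda^n_k\otimes B\to\Delta^n\otimes B$ for $B\in\cB$. The functors $\cE\times\den(-)$ and $\Sing_{B'}$, $B'\in\cB$, preserve colimits and detect our weak equivalences. So it suffices to show that they send each cell to a trivial cofibration.

By Proposition \ref{unit}, $\den\,\draw\,j$ is a monomorphism and a weak equivalence. Hence $\cE\times\den\,\draw\,j$ is a trivial cofibration. The algebra $C(\Delta^n,B')$ has a character and $\DD(T)$ has none, so there is no $*$-homomorphism $\DD(T)\to C(\Delta^n,B')$. Thus $\Sing_{B'}\draw\,X$ is empty for all $X$, and $\Sing_{B'}\draw\,j$ is an isomorphism.

Next we show that $\partial\Delta^n\otimes B\to\Delta^n\otimes B$ is a monomorphism. Suppose that a $*$-homomorphism from $C(\Delta^n,B)$ to a nonzero algebra factors through the restrictions to two faces. Then it factors through the restriction to their intersection, which must be nonempty and so is a face. Injectivity follows as in Proposition \ref{unit}. Therefore $(-)\otimes B$ preserves monomorphisms, and the functors $\cE\times\den(-\otimes B)$ and $\Sing_{B'}(-\otimes B)$ preserve cofibrations. They send $\Delta^n\to\Delta^0$ to a weak equivalence, because $B\to C(\Delta^n,B)$ is a $C^*$-homotopy equivalence. By (c) they send horn inclusions to trivial cofibrations.
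\end{proof}

By Proposition \ref{nogo}, the cofibrations in these structures cannot all be monomorphisms. The homotopy theory of Theorem \ref{main} nevertheless has a presentation of Cisinski's type \cite{Cis}, as \cite{Mah} intended, if we reverse the direction of the Quillen pair.

We use Smith's theorem \cite[Theorem 1.7]{Beke} in the following form. Let $\mathcal W$ be an accessible, accessibly embedded class of maps in a locally presentable category that is closed under retracts and satisfies two-out-of-three. Let $\mathcal I$ be a set of maps. Suppose that $\mathcal W$ contains the $\mathcal I$-injective maps, and that the $\mathcal I$-cofibrations in $\mathcal W$ are closed under pushouts and transfinite compositions. Then $\mathcal W$ and the $\mathcal I$-cofibrations define a combinatorial model structure.

\begin{prop}
The weak equivalences of Theorem \ref{main} and the monomorphisms define a combinatorial model structure on $\PS$. For this structure $\cE\times\den(-):\PS\to\dset$ is a left Quillen equivalence.
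\end{prop}

\begin{proof}
The class $\mathcal W$ of these weak equivalences is accessible and accessibly embedded, since it comes from a combinatorial model structure \cite[Corollary A.2.6.6]{Lur}. The monomorphisms are generated by a set \cite[Proposition 1.2.27]{Cis}. The functor $\cE\times\den(-)$ preserves colimits, detects $\mathcal W$ and sends monomorphisms to cofibrations. So the monomorphisms in $\mathcal W$ are closed under pushouts and transfinite compositions.

Let $p:Y\to Z$ have the right lifting property against monomorphisms, and let $s$ be a section. The endpoint inclusion $*\sqcup*\to\II=h_{C[0,1]}$ is a monomorphism, since our algebras are nonzero. Lifting gives a homotopy $\II\times Y\to Y$ from the identity to $sp$. The dendroidal set $\cR(C[0,1])$ is terminal, so Proposition \ref{trivfib} shows that $\den$ sends the projection $\II\times Y\to Y$ to a trivial fibration. Two-out-of-three gives $sp\in\mathcal W$. As $p$ is a retract of $sp$, we get $p\in\mathcal W$, and Smith's theorem applies.

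The functor $\cE\times\den(-)$ is now left Quillen. It is naturally weakly equivalent to $\den$, which induces an equivalence of homotopy categories by Theorem \ref{main}.
\end{proof}

\begin{rem}\label{pizero}
Apply Smith's theorem to the class of maps that are bijective on $\pi_0$ and to the set of maps $\emptyset\to h_A$ and $h_A\sqcup h_A\to h_A$. The injective maps for this set are the isomorphisms, and $\pi_0$ preserves colimits. We obtain a combinatorial model structure on $\PS$ in which every map is a cofibration. Operadic weak equivalences are bijective on $\pi_0$, and $\pi_0D_!X\cong\pi_0X$, so $D_!$ is left Quillen for this structure. This proves the statement of \cite[Theorem 4.3]{Mah}. It also shows that Theorem \ref{old} is sharp, since here $\mathbf LD_!X$ does determine $\pi_0X$.
\end{rem}

\end{document}
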